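\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\LPA}{\mathcal{L}_{\mathsf{PA}}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ded}{\mathrm{Ded}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\entry}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title[]{The exact cuts of disjunctive correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

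\begin{abstract}
By a theorem of Enayat and Pakhomov, a compositional truth predicate that evaluates all finite disjunctions correctly is not conservative over $\PA$ (Peano Arithmetic). Enayat and Visser showed that every countable recursively saturated model $\M$ of $\PA$ nevertheless carries full truth classes that are disjunctively correct, and closed under deductions, on arbitrarily large proper cuts. We determine the cuts at which such correctness can end. Our main result (Theorem 4.6) is that a proper cut of $\M$ is the largest cut on which some full truth class is disjunctively correct iff it is closed under exponentiation; the same holds for closure under deductions. For such a cut, the truth class can be chosen to accept every longer disjunction iff the cut is strong. It can be chosen to satisfy internal induction iff $\M$ satisfies uniform reflection for a fragment of $\PA$ that reaches beyond the cut.
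\end{abstract}

\maketitle

\heading{1.~INTRODUCTION}

A \textit{full truth class} on a model $\M$ of $\PA$ is a set $T$ of sentences of $\M$ that obeys Tarski's compositional clauses at every sentence, standard or not. The corresponding axiomatic theory is $\CT^{-}[\PA]$. Kotlarski, Krajewski and Lachlan \cite{KKL} proved that such classes exist on all countable recursively saturated models, and Lachlan \cite{Lachlan} proved that a nonstandard model carrying one is recursively saturated. Since no induction is assumed for $T$, the compositional clauses can be applied only a standard number of times. For instance, $T$ may contain a disjunction of nonstandardly many copies of $0=1$.\medskip

Excluding all such behavior has an arithmetical price. Enayat and Pakhomov \cite{EP} showed that over $\CT^{-}[\PA]$ \textit{disjunctive correctness}, the principle that a disjunction is true exactly when it has a true disjunct, is equivalent to $\Delta_0$-induction for the truth predicate. The resulting theory $\CT_0[\PA]$ is not conservative over $\PA$ \cite{WL}. Cie\'{s}li\'{n}ski, \L e\l yk and Wcis\l o \cite{CLW} located this strength in the half $\mathsf{DC}_{\mathrm{out}}$ (a true disjunction has a true disjunct), and proved the other half $\mathsf{DC}_{\mathrm{in}}$ conservative. Very recently Cie\'{s}li\'{n}ski \cite{Cies} showed that the truth of all propositional tautologies also yields $\CT_0[\PA]$.\medskip

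Bounded amounts of correctness, on the other hand, are always available. The main theorem of Enayat's paper \cite[Theorem 4.5]{Enayat}, obtained jointly with Visser, concerns a countable recursively saturated $\M$. It provides arbitrarily large cuts $I\prec\M$, and full truth classes that evaluate correctly all disjunctions of length in $I$ and are closed under all proofs whose number of steps is in $I$. Write $\DC(T)$ for the largest cut on which $T$ is disjunctively correct. The theorem then gives $I\subseteq\DC(T)$, but it does not say where $\DC(T)$ ends. This cut was studied by Abdul-Quader and \L e\l yk \cite{AL}. They classified the cuts that arise from disjunctions of copies of a single sentence, and observed that their methods do not carry over to arbitrary disjunctions. For the latter they proved that the cut is closed under multiplication \cite[Proposition 42]{AL}.\medskip

In this paper we characterize the cuts of the form $\DC(T)$. Let $I$ be a proper cut of a countable recursively saturated model $\M$ of $\PA$. The main result, Theorem 4.6, states:\medskip

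\begin{center}
\textit{$I=\DC(T)$ for some full truth class $T$ on $\M$ iff $I$ is closed under exponentiation.}
\end{center}\medskip

\noindent The class $T$ that we build is closed under proofs whose number of steps is in $I$, and yet below every $d>I$ there is an $e$ such that $T$ contains a disjunction of $e$ copies of $0=1$. The necessity of closure under exponentiation holds in all models of $\CT^{-}[\PA]$ (Theorem 3.4). So does the fact that the two kinds of correctness in the Enayat--Visser theorem coincide whenever $T$ respects the values of closed terms (Theorem 3.5).\medskip

The same construction gives two further characterizations. By Theorem 5.2, $I$ is strong iff some full truth class is correct on $I$ and contains \textit{all} longer disjunctions. Hence the conclusion of the Enayat--Visser theorem can be combined with unrestricted $\mathsf{DC}_{\mathrm{in}}$. The case $I=\omega$ is the truth class version of the characterization of arithmetical saturation in \cite{AL}. Theorem 5.4 identifies the cuts $\DC(T)$ for classes $T$ with internal induction, and so turns the obstruction found in \cite[Proposition 43]{AL} (see also \cite[Remark 4.6]{Enayat}) into a necessary and sufficient condition.\medskip

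Several ideas in the proofs come from earlier work. Section 3 starts from the Yablo-style argument of \cite{CLW} and uses Solovay's method of shortening cuts. Packing a sequence of sentences into one formula is a familiar device \cite{WL, CLW, Cies}; what matters here is that it can be done with logarithmic depth. In Section 4 a full class is obtained by pulling back a partial one along a map that sends formulae to formulae of bounded depth. This is Pakhomov's unpublished \textit{copying} technique, which we know from Wcis\l o's use of it in \cite{WColl}. The partial class comes from the Arithmetized Completeness Theorem, in the manner of \cite{Enayat}, and the recursion with default values in Lemma 4.4 goes back to \cite{EV}. The contribution of Section 4 is to carry out the copying on arbitrary sets whose size lies in $I$, at the cost of one logarithm per step, while controlling what happens just above $I$.

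\heading{2.~PRELIMINARIES}

This section fixes the terminology and records the classical theorems on which we rely.

\heading{2.1.~Models of Arithmetic}

\entry{2.1.1.~Definition.} Let $\LPA=\{+,\cdot,\mathrm{S},0\}$, and let $\M$ be a model of $\PA$ with universe $M$. Definability allows parameters. Sets, functions and sequences that are coded by an element of $M$ are called \textit{$\M$-finite} or \textit{coded}, and $|X|$ is the size of such a set as computed in $\M$.

\begin{enumerate}
\item[\textbf{(a)}] A \textit{cut} is a nonempty initial segment $I$ of $M$ that is closed under successor. It is \textit{proper} if $I\neq M$. We write $a>I$ for $a\in M\setminus I$. By \textit{overspill}, a definable set that includes a proper cut $I$ has an element $a>I$.

\item[\textbf{(b)}] $I$ is \textit{closed under exponentiation} if $2^{c}\in I$ for all $c\in I$. Such a cut is also closed under addition and multiplication.

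\item[\textbf{(c)}] A proper cut $I$ is \textit{strong} if for every coded function $g$ whose domain includes $I$ there is $b>I$ such that, for all $i\in I$, $g(i)>I$ implies $g(i)>b$. Strong cuts satisfy $\PA$ \cite[Section 7.3]{KS}, so they are closed under exponentiation.

\item[\textbf{(d)}] An expansion of $\M$ satisfies \textit{induction up to $a$} if, for every formula $\chi$ of its language (with parameters), it satisfies
\[
\chi(0)\wedge\forall z<a\,\bigl(\chi(z)\rightarrow\chi(z+1)\bigr)\rightarrow\forall z\leq a\ \chi(z).
\]
A relation $R$ on $M$ is \textit{inductive} if $(\M,R)$ satisfies the full induction scheme.
\end{enumerate}

\entry{2.1.2.~Theorem.} (Barwise--Schlipf, Ressayre; see \cite[Chapter 15]{Kaye}) \textit{Let $\M$ be countable and recursively saturated, and let $a\in M$. Let $U$ be a recursive theory in a finite extension of the language of $(\M,a)$. If $U$ is consistent with $\mathrm{Th}(\M,a)$, then $(\M,a)$ expands to a model of $U$.}

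\entry{2.1.3.~Theorem.} (Reflection; see \cite[Section I.4]{HP}) \textit{For every $\LPA$-formula $\theta(x)$, $\PA$ proves $\forall x\,(\theta(x)\rightarrow\Con(\theta(\num{x})))$, where $\num{x}$ is the numeral for $x$.}

\entry{2.1.4.~Theorem.} (Arithmetized Completeness; see \cite[Section 13.2]{Kaye}) \textit{Let $W$ be an $\M$-definable set of sentences of $\M$ which, according to $\M$, is consistent and implies Robinson's $\mathrm{Q}$. Then there are an $\M$-definable $\LPA$-structure $\N$ and an $\M$-definable satisfaction relation $\models^{\ast}$ for $\N$ that obeys Tarski's clauses for all terms and formulae of $\M$, such that $\N\models^{\ast}W$. The map $j$ that sends $m$ to the value of $\num{m}$ in $\N$ is an $\M$-definable isomorphism of $\M$ onto an initial segment of $\N$.}

\heading{2.2.~Truth and Satisfaction Classes}

\entry{2.2.1.~Definition.} Terms, formulae and sentences are those of $\LPA$ in the sense of $\M$, unless they are called standard. The primitive logical symbols are $=,\lnot,\vee,\exists$.

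\begin{enumerate}
\item[\textbf{(a)}] The \textit{depth} of a formula is the largest number of nested connectives and quantifiers in it. Atomic formulae have depth $0$, however large their terms are. The value of a closed term $t$ is $t^{\circ}$.

\item[\textbf{(b)}] An \textit{assignment} is a coded function from variables to $M$, understood to have value $0$ outside an $\M$-finite set. We give each assignment a unique code. The assignment with constant value $0$ is $o$, and $\alpha[v:=m]$ is $\alpha$ with its value at $v$ changed to $m$. The value of $t$ under $\alpha$ is $\val(t,\alpha)$. The sentence $\varphi[\alpha]$ results from $\varphi$ by substituting $\num{\alpha(v)}$ for each free variable $v$.

\item[\textbf{(c)}] A \textit{disjunction of length $m$} is formed from a coded sequence $\langle\sigma_i:i<m\rangle$ of sentences, its \textit{disjuncts}, by joining them with $\vee$ according to any coded binary tree with $m$ leaves. It is \textit{left-grouped} if it is $(\cdots(\sigma_0\vee\sigma_1)\vee\cdots)\vee\sigma_{m-1}$.

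\item[\textbf{(d)}] $\beta_0$ is the sentence $0=1$, and $\beta_{e+1}$ is $\beta_e\vee(0=1)$.
\end{enumerate}

\entry{2.2.2.~Definition.} A set $T$ of sentences is a \textit{full truth class} on $\M$, i.e., $(\M,T)\models\CT^{-}[\PA]$, if the following hold for all sentences of the indicated forms:
\begin{align*}
(s=t)\in T&\iff s^{\circ}=t^{\circ}, & (\sigma\vee\tau)\in T&\iff\sigma\in T\text{ or }\tau\in T,\\
\lnot\sigma\in T&\iff\sigma\notin T, & \exists v\,\varphi\in T&\iff\varphi[\num{m}/v]\in T\text{ for some }m\in M.
\end{align*}
$T$ is \textit{term-extensional} if $\varphi[s/v]\in T\Leftrightarrow\varphi[t/v]\in T$ whenever $\varphi$ has at most $v$ free and $s,t$ are closed terms with $s^{\circ}=t^{\circ}$. $T$ satisfies \textit{internal induction} if for each such $\varphi$ the set $\{m:\varphi[\num{m}/v]\in T\}$ equals $M$ whenever it contains $0$ and is closed under successor.

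\entry{2.2.3.~Definition.} Let $T$ be a full truth class on $\M$, and let $I$ be a cut.

\begin{enumerate}
\item[\textbf{(a)}] $\DC(T)$ is the set of $c\in M$ such that every disjunction of length at most $c$ belongs to $T$ iff one of its disjuncts does. $T$ is \textit{$I$-disjunctively correct} if $I\subseteq\DC(T)$.

\item[\textbf{(b)}] We fix the following Hilbert-style calculus. Its axioms are the instances of a finite complete list of propositional schemes, together with
\[
\varphi[t/v]\rightarrow\exists v\,\varphi,\qquad t=t,\qquad s=t\rightarrow(\varphi[s/v]\rightarrow\varphi[t/v]),
\]
where $s,t$ are free for $v$ in $\varphi$. Its rules are modus ponens and the \textit{quantifier rule}: from $\varphi\rightarrow\psi$ infer $(\exists v\,\varphi)\rightarrow\psi$, provided that $v$ is not free in $\psi$.

\item[\textbf{(c)}] $\Ded(T)$ is the set of $c\in M$ such that $T$ contains every sentence that has a coded proof of at most $c$ lines from premises in $T$. $T$ is \textit{strongly $I$-deductively correct} if $I\subseteq\Ded(T)$.
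\end{enumerate}

\entry{2.2.4.~Remark.} In \cite{Enayat} the conclusion of the proof is required to be a substitution instance of a formula in $I$. This makes no difference: if $\sigma\notin T$, then $\sigma\rightarrow 0=1$ is in $T$, so a proof of $\sigma$ from $T$ is two lines away from a proof of $0=1$ from $T$. It does matter that the propositional axioms are given by schemes. If all tautologies of $\M$ were axioms, then by \cite{Cies} closure under one-line proofs would already give $\CT_0[\PA]$.\medskip

Fix two standard variables $x,y$. For a formula $\psi(x,y)$ with no other free variables, put
\[
\psi^{T}=\{(m,n):\psi(\num{m},\num{n})\in T\}.
\]
If $\chi$ is a standard formula with an extra binary symbol $\mathsf{R}$, let $\chi[\psi]$ be the result of replacing each subformula $\mathsf{R}(s,t)$ of $\chi$ by
\[
\exists u\,\exists w\,\bigl(u=s\wedge w=t\wedge\exists x\,\exists y\,(x=u\wedge y=w\wedge\psi)\bigr),
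\]
where $u,w$ are standard variables that differ from $x,y$ and do not occur in $\chi$. We use the same notation for formulae $\psi(x)$ and unary symbols, and for several symbols at once.

\entry{2.2.5.~Lemma.} \textit{Let $T$ be a full truth class. For standard $\chi$ and $m_1,\dots,m_k\in M$,}
\[
\chi[\psi](\num{m_1},\dots,\num{m_k})\in T\iff(\M,\psi^{T})\models\chi(m_1,\dots,m_k),
\]
\textit{and likewise for several formulae $\psi$. In particular, if $T$ satisfies internal induction, then $\psi^{T}$ is inductive.}

\entry{Proof.} For atomic $\chi$ this takes a standard number of applications of the clauses in Definition 2.2.2. The general case follows by external induction on $\chi$. For the last assertion, apply internal induction to $\chi[\psi]$, with numerals in place of the parameters.\done

\entry{2.2.6.~Definition.} For $R\subseteq M^{2}$, let $\Gamma(R)$ consist of the pairs $(\varphi,\alpha)$ of a formula and an assignment such that one of the following holds:
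\begin{itemize}
\item $\varphi$ is $s=t$, and $\val(s,\alpha)=\val(t,\alpha)$;
\item $\varphi$ is $\lnot\psi$, and $(\psi,\alpha)\notin R$;
\item $\varphi$ is $\psi_0\vee\psi_1$, and $(\psi_0,\alpha)\in R$ or $(\psi_1,\alpha)\in R$;
\item $\varphi$ is $\exists v\,\psi$, and $(\psi,\alpha[v:=m])\in R$ for some $m$.
\end{itemize}
Write $R\equiv_{k}R'$ if $R$ and $R'$ contain the same pairs $(\varphi,\alpha)$ in which $\varphi$ has depth less than $k$. Then $R\equiv_0R'$ always holds, and
\begin{equation}\label{mono}
R\equiv_{k}R'\ \Longrightarrow\ \Gamma(R)\equiv_{k+1}\Gamma(R').
\end{equation}
These definitions make sense, and (\ref{mono}) holds, for arbitrary relations on any model of $\mathrm{I}\Sigma_1$.

\begin{enumerate}
\item[\textbf{(a)}] $S\subseteq M^2$ is an \textit{$a$-satisfaction class} if $S\equiv_{a}\Gamma(S)$, i.e., if $S$ obeys Tarski's clauses at all formulae of depth less than $a$.

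\item[\textbf{(b)}] Let $\gamma(x,y)$ be a standard formula that defines $\Gamma(R)$ from $R$. By recursion in $\M$, let $\gamma_0$ be $0=1$ and let $\gamma_{k+1}$ be $\gamma[\gamma_k]$. There is a standard $C$ such that each $\gamma_k$ has depth at most $Ck$.

\item[\textbf{(c)}] For $b\in M$, the theory $\PA_b$ consists of $\mathrm{Q}$ and those induction axioms, in the sense of $\M$, that are sentences of depth less than $b$. $\M$ satisfies \textit{uniform reflection for $\PA_b$} if for every standard $\theta(x)$ it satisfies $\forall x\,(\theta(x)\rightarrow\Con(\PA_b+\theta(\num{x})))$.
\end{enumerate}

\entry{2.2.7.~Lemma.} \textit{Let $S$ be an $a$-satisfaction class such that $(\M,S)$ satisfies induction up to $a$, and let $\varphi$ have depth less than $a$. Whether $(\varphi,\alpha)\in S$ depends only on the values of $\alpha$ at the free variables of $\varphi$. Moreover, if $t$ is free for $v$ in $\varphi$, then}
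\[
(\varphi[t/v],\alpha)\in S\iff(\varphi,\alpha[v:=\val(t,\alpha)])\in S.
\]

\entry{Proof.} Each assertion, taken for all $\varphi$ of depth less than $k$ and all assignments, terms and variables, is a first order statement about $k$ in $(\M,S)$. So the textbook proofs of the coincidence and substitution lemmas go through by induction on $k\leq a$.\done

\heading{3.~THE CUT OF CORRECTNESS}

Throughout this section $\M$ is an arbitrary model of $\PA$ and $T$ is an arbitrary full truth class on $\M$. We give three further descriptions of $\DC(T)$, use them to show that $\DC(T)$ is closed under exponentiation, and then compare it with $\Ded(T)$.

\entry{3.1.~Definition.} A coded sequence $\langle\sigma_i:i\leq c\rangle$ of sentences is \textit{progressive} if $\sigma_0\in T$ and, for all $i<c$, $\sigma_i\in T$ implies $\sigma_{i+1}\in T$.

\begin{enumerate}
\item[\textbf{(a)}] $c\in\Out(T)$ if every left-grouped disjunction in $T$ of length at most $c$ has a disjunct in $T$.
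\item[\textbf{(b)}] $c\in\Ind(T)$ if $\sigma_c\in T$ for every progressive sequence $\langle\sigma_i:i\leq c\rangle$.
\item[\textbf{(c)}] $c\in\Cod(T)$ if $\{i<c:\sigma_i\in T\}$ is $\M$-finite for every coded sequence $\langle\sigma_i:i<c\rangle$ of sentences.
\end{enumerate}

Since sequences can be padded by repetition, these sets are initial segments. Clearly $\Ind(T)$ is a cut and $\Cod(T)$ is closed under addition. We shall use two consequences of $c\in\Ind(T)$.

\begin{enumerate}
\item[(I1)] If $\langle\sigma_k:k\leq c\rangle$ is coded and $\sigma_k\in T\Leftrightarrow\sigma_{k+1}\in T$ for all $k<c$, then $\sigma_0\in T\Leftrightarrow\sigma_c\in T$. Indeed, the sentences $\sigma_0\leftrightarrow\sigma_k$ form a progressive sequence.

\item[(I2)] Every structure $(\M,\psi^{T})$ satisfies induction up to $c$. This follows from Lemma 2.2.5, since $\langle\chi[\psi](\num{k}):k\leq c\rangle$ is coded.
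\end{enumerate}

The next lemma is the argument of \cite[Theorem 8]{CLW}, restricted to a bounded length as in \cite{WSat}.

\entry{3.2.~Lemma.} $\Out(T)\subseteq\Ind(T)$.

\entry{Proof.} Let $0<c\in\Out(T)$, and let $\langle\sigma_i:i\leq c\rangle$ be progressive. In $\M$ define $\tau_0=\sigma_0$ and $\tau_{k+1}=\sigma_{k+1}\vee\delta_k$, where $\delta_k$ is the left-grouped disjunction of $\lnot\tau_0,\dots,\lnot\tau_k$.

We claim that every $\tau_k$ is in $T$. This is clear for $k\leq1$. Suppose that $k\geq1$ and $\tau_{k+1}\notin T$. Then neither $\sigma_{k+1}$ nor $\delta_k=\delta_{k-1}\vee\lnot\tau_k$ is in $T$. So $\delta_{k-1}\notin T$ and $\tau_k\in T$, which gives $\sigma_k\in T$. This contradicts progressiveness.

Thus $\delta_{c-1}$ has length $c$ and no disjunct in $T$, so $\delta_{c-1}\notin T$. As $\tau_c\in T$, we get $\sigma_c\in T$.\done

\entry{3.3.~Lemma.} \textit{Let $c\in\Ind(T)$, and let $\langle\sigma_i:i<2^{c}\rangle$ be a coded sequence of sentences. There is a formula $\psi(x)$ such that $i\in\psi^{T}\Leftrightarrow\sigma_i\in T$ for all $i<2^{c}$.}

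\entry{Proof.} The formula carries out a binary search. In $\M$ define $\psi_{k,q}(x)$, for $k\leq c$ and $q<2^{c-k}$, by $\psi_{0,q}=\sigma_q$ and
\[
\psi_{k+1,q}=\bigl(x<\num{p}\wedge\psi_{k,2q}\bigr)\vee\bigl(\lnot(x<\num{p})\wedge\psi_{k,2q+1}\bigr),\qquad\text{where }p=(2q+1)2^{k}.
\]
Put $\psi=\psi_{c,0}$. Fix $i<2^{c}$, and let $\tau_k$ be $\psi_{k,\lfloor i/2^{k}\rfloor}(\num{i})$. If $q=\lfloor i/2^{k+1}\rfloor$, then $\lfloor i/2^{k}\rfloor$ is $2q$ when $i<(2q+1)2^{k}$ and is $2q+1$ otherwise. Hence $\tau_{k+1}\in T\Leftrightarrow\tau_k\in T$ for all $k<c$. Since $\tau_0=\sigma_i$ and $\tau_c=\psi(\num{i})$, the lemma follows from (I1).\done

\entry{3.4.~Theorem.} \textit{$\DC(T)=\Out(T)=\Ind(T)=\Cod(T)$, and this set is a cut closed under exponentiation.}

\entry{Proof.} We have $\DC(T)\subseteq\Out(T)\subseteq\Ind(T)$ by the definitions and Lemma 3.2.

Let $c\in\Ind(T)$, and let $\langle\sigma_i:i<c\rangle$ be coded. Pad the sequence to length $2^{c}$ and take $\psi$ from Lemma 3.3. By (I2), induction on $k\leq c$ shows that $\psi^{T}\cap[0,k)$ is $\M$-finite. Thus $\Ind(T)\subseteq\Cod(T)$.

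Let $c\in\Cod(T)$, and consider a disjunction of length at most $c$. Its tree has fewer than $2c$ nodes, each labeled by a sentence. As $2c\in\Cod(T)$, the set $A$ of nodes whose label is in $T$ is $\M$-finite. An inner node is in $A$ iff one of its two children is. By induction in $\M$, the root is in $A$ iff some leaf is. Thus $\Cod(T)\subseteq\DC(T)$, and the four sets are equal.

Finally, let $c\in\Ind(T)$, let $\langle\sigma_i:i<2^{c}\rangle$ be progressive, and take $\psi$ from Lemma 3.3. In $(\M,\psi^{T})$ consider the formula
\[
\chi(k):=\forall u\,\forall w\,\bigl(u\leq w<2^{c}\wedge w\leq u+2^{k}\wedge\mathsf{R}(u)\rightarrow\mathsf{R}(w)\bigr).
\]
Progressiveness gives $\chi(0)$. Also $\chi(k)$ implies $\chi(k+1)$, as we can pass from $u$ to $w$ through $\min(w,u+2^{k})$. So $\chi(c)$ holds by (I2). Taking $u=0$ and $w=2^{c}-1$ we get $\sigma_{2^{c}-1}\in T$. Hence $2^{c}-1$, and with it $2^{c}$, belongs to the cut $\Ind(T)$.\done

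That strong $I$-deductive correctness implies $I$-disjunctive correctness is noted in \cite{Enayat}. The next theorem supplies the converse. The case $\DC(T)=M$ is known, by \cite{EP} and \L e\l yk's work on global reflection \cite{Lelyk}.

\entry{3.5.~Theorem.} \textit{If $T$ is term-extensional, then $\Ded(T)=\DC(T)$. Otherwise $\Ded(T)$ is finite.}

\entry{Proof.} The sentence $\varphi[t/v]$ follows from $s=t$ and $\varphi[s/v]$ in five lines, which gives the second assertion. Assume now that $T$ is term-extensional.

If $\langle\sigma_i:i\leq k\rangle$ is progressive, then $\sigma_k$ has a proof of $2k+1$ lines from the premises $\sigma_0$ and $\sigma_i\rightarrow\sigma_{i+1}$, all of which are in $T$. So $2k+1\in\Ded(T)$ implies $k\in\Ind(T)$, and hence $2k+2\in\DC(T)$ by Theorem 3.4. This shows that $\Ded(T)\subseteq\DC(T)$.

Conversely, let $c\in\DC(T)$, and let $\langle\varphi_i:i<c\rangle$ be a proof from premises in $T$. List without repetition the variables to which the quantifier rule is applied as $\langle v_k:k<n\rangle$, so that $n\leq c$. Call an assignment \textit{admissible} if its value is $0$ at all other variables. Call $\varphi$ \textit{good} if $\varphi[\alpha]\in T$ for every admissible $\alpha$.

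The premises are good, and the axioms are good by the compositional clauses and term-extensionality. Modus ponens preserves goodness. So does each application of the quantifier rule in our proof, because $\alpha[v_k:=m]$ is admissible whenever $\alpha$ is. It therefore suffices to show that $\{i<c:\varphi_i\text{ is good}\}$ is $\M$-finite, for then induction in $\M$ shows that every line is good.

Let $z$ be a variable that does not occur in the proof, and let $(z)_k$ denote the $k$-th entry of $z$ in some total coding of sequences. Let $\eta_{i,n}$ be $\varphi_i$ with $0$ substituted for every free variable that is not one of the $v_k$. For $k<n$ put
\[
\eta_{i,k}=\exists v_k\,\bigl(v_k=(z)_{\num{k}}\wedge\eta_{i,k+1}\bigr).
\]
Fix $i<c$ and $m\in M$. Let $\rho_k$ be the sentence obtained from $\eta_{i,k}$ by substituting $\num{m}$ for $z$, and $\num{(m)_l}$ for $v_l$ when $l<k$. The compositional clauses give $\rho_k\in T\Leftrightarrow\rho_{k+1}\in T$, so $\rho_0\in T\Leftrightarrow\rho_n\in T$ by (I1). Now $\rho_n$ is $\varphi_i[\alpha]$ for the admissible assignment with $\alpha(v_k)=(m)_k$, and every admissible assignment arises from some $m$. Therefore $\varphi_i$ is good iff $\forall z\,\eta_{i,0}\in T$. These sentences form a coded sequence of length $c\in\Cod(T)$, which completes the proof.\done

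\heading{4.~THE CONSTRUCTION}

In this section $\M$ is a countable recursively saturated model of $\PA$. We first obtain a partial satisfaction class $S$ with a limited amount of induction. We then build a map $\varphi\mapsto\varphi^{\ast}$ that commutes with the logical operations and takes all formulae into the domain of $S$. A sentence $\sigma$ will be declared true when $S$ accepts $\sigma^{\ast}$.

\entry{4.1.~Lemma.} \textit{Let $a\in M$.}
\begin{enumerate}
\item[\textbf{(a)}] \textit{There is an $a$-satisfaction class $S$ such that $(\M,S)$ satisfies induction up to $a$.}
\item[\textbf{(b)}] \textit{If $a$ is nonstandard and $\M$ satisfies uniform reflection for $\PA_{a^{2}}$, then $\M$ carries an inductive $a$-satisfaction class.}
\end{enumerate}

\entry{Proof.} (a) Let $U$ be the recursive theory, with a new constant $\mathsf{a}$ and a new binary symbol $\mathsf{R}$, consisting of $\mathsf{R}\equiv_{\mathsf{a}}\Gamma(\mathsf{R})$ and the scheme of induction up to $\mathsf{a}$. By Theorem 2.1.2 and compactness, it suffices to find a model of $U+\theta(\mathsf{a})$ for each standard $\theta(x)$ with $\M\models\theta(a)$. We may assume that a finite axiomatization of $\mathrm{I}\Sigma_1$ is a conjunct of $\theta$.

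By Theorem 2.1.3 we can apply Theorem 2.1.4 to $W=\{\theta(\num{a})\}$, obtaining $\N$, $\models^{\ast}$ and $j$. Then $\N\models\theta(j(a))$. For $k\in M$, let $S_k$ be the binary relation on $\N$ that $\gamma_k$ defines according to $\models^{\ast}$. These relations are $\M$-definable uniformly in $k$, and $S_{k+1}=\Gamma(S_k)$, with $\Gamma$ computed in $\N$. The assertion that $S_k\equiv_{j(k)}S_{k+1}$ in $\N$ is thus expressible in $\M$. It holds for $k=0$, and by (\ref{mono}) it passes from $k$ to $k+1$. By induction in $\M$ we get $S_a\equiv_{j(a)}\Gamma(S_a)$.

Every set definable in $(\N,S_a)$ has an $\M$-definable preimage under $j$, and $j$ maps $[0,a]$ onto $[0,j(a)]$. So $(\N,S_a)$ satisfies induction up to $j(a)$, and $(\N,j(a),S_a)$ is the required model.

(b) Add the full induction scheme to $U$, and repeat the argument with $W=\PA_{a^{2}}+\theta(\num{a})$, which is consistent in $\M$ by hypothesis. For standard $\chi$, the induction axiom for $\chi[\gamma_a]$ has depth at most $Ca+n$ for some standard $n$. It therefore belongs to $W$, and so $(\N,S_a)$ satisfies induction for $\chi$.\done

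\entry{4.2.~Definition.} The following definitions are made within $\M$.

\begin{enumerate}
\item[\textbf{(a)}] A \textit{shape} is an expression built from a constant $\bullet$ by the unary operations $\lnot,\exists$ and the binary operation $\vee$. The shape $\sh(\varphi)$ of a formula is obtained by replacing each atomic subformula by $\bullet$ and each $\exists v$ by $\exists$. The immediate subexpressions of a shape are its \textit{children}.

\item[\textbf{(b)}] A \textit{pruning} of a shape $s$ is obtained by replacing some pairwise disjoint occurrences of subexpressions of $s$ (possibly none, possibly $s$ itself) by a new constant $\top$. If $p$ is a pruning of $\sh(\varphi)$, then $\varphi|p$ is obtained from $\varphi$ by replacing the corresponding occurrences of subformulae by $0=0$.

\item[\textbf{(c)}] A pruning is \textit{trivial} if it is $\top$, or it is $p\vee q$ where at least one of $p,q$ is trivial.

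\item[\textbf{(d)}] An \textit{$\vee$-path} is a sequence $\langle s_k:k\leq r\rangle$ of shapes such that, for each $k<r$, the main operation of $s_k$ is $\vee$ and $s_{k+1}$ is a child of $s_k$.

\item[\textbf{(e)}] For a finite set $X$ of shapes, $B_0(X)=X$, and $B_{r+1}(X)$ consists of the members of $B_r(X)$ and their children. Thus $|B_r(X)|\leq|X|\cdot2^{r+1}$.

\item[\textbf{(f)}] A member of a finite set $Z$ of shapes is \textit{interior} in $Z$ if all its children are in $Z$. A function $f$ with domain $Z$ is \textit{coherent} if $f(s)$ is a pruning of $s$ for each $s\in Z$, and the equations
\begin{equation}\label{hom}
f(\bullet)=\bullet,\quad f(\lnot s)=\lnot f(s),\quad f(\exists s)=\exists f(s),\quad f(s\vee s')=f(s)\vee f(s')
\end{equation}
hold whenever the argument on the left is interior in $Z$. We write $\dep(f)$ for the largest depth of a value of $f$, where $\bullet$ and $\top$ have depth $0$ and $\dep(\varnothing)=0$.
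\end{enumerate}

The formula $\varphi|p$ has the same depth as $p$, and its free variables are among those of $\varphi$. For a closed term $t$, the formulae $\varphi$ and $\varphi[t/v]$ have the same shape, and
\begin{equation}\label{subst}
(\varphi[t/v])|p=(\varphi|p)[t/v].
\end{equation}

For Definition 4.3 and Lemmas 4.4 and 4.5, fix a proper cut $I$ that is closed under exponentiation, and an element $a>I$. A set of shapes is \textit{small} if it is $\M$-finite and its size is in $I$.

\entry{4.3.~Definition.} A \textit{condition} is a triple $(X,r,f)$ such that $X$ is small, $r>I$, $f$ is a coded coherent function with domain $B_r(X)$, and $\dep(f)+r<a$.

An external sequence $\langle(X_n,r_n,f_n):n\in\omega\rangle$ of conditions is \textit{exhaustive} if $X_n\subseteq X_{n+1}$ and $f_{n+1}$ agrees with $f_n$ on $X_n$ for all $n$, and every small set is included in some $X_n$.\medskip

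For example, $(\varnothing,a-1,\varnothing)$ is a condition. A restriction of a coherent function is coherent. So we may always \textit{shrink} a condition $(X,r,f)$, by replacing $r$ with a smaller element above $I$ and restricting $f$.

\entry{4.4.~Lemma.} \textit{Let $(X,r,f)$ be a condition, and let $X'\supseteq X$ be small. There is a condition $(X',r',f')$ with the following properties.}
\begin{enumerate}
\item[\textbf{(a)}] \textit{$f'$ agrees with $f$ on $X$.}
\item[\textbf{(b)}] \textit{Suppose that $\langle s_k:k\leq r\rangle$ is an $\vee$-path with $s_0\in B_{r'}(X')$, and that $f(s_k)$ is trivial for every $k$ with $s_k\in B_r(X)$. Then $f'(s_0)$ is trivial.}
\end{enumerate}

\entry{Proof.} For $z\in I$ the number $|X'|\cdot2^{z+1}+z$ lies in $I$, so it is less than $r$. By overspill the same inequality holds for some $z=r'>I$. Putting $Z=B_{r'}(X')$, we have
\[
|Z|+r'<r.
\]
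The rest of the proof takes place in $\M$. The $r$ layers $B_l(X)\setminus B_{l-1}(X)$, for $1\leq l\leq r$, are pairwise disjoint, so one of them is disjoint from $Z$. Fix such an $l$, and put
\[
Z_0=Z\cap B_{l-1}(X)=Z\cap B_l(X).
\]
Define $f'(s)$ for $s\in Z$ by recursion on the depth of $s$:
\begin{itemize}
\item if $s\in Z_0$, then $f'(s)=f(s)$;
\item if $s\notin Z_0$ and $s$ is interior in $Z$, then $f'(s)$ is given by the appropriate equation in (\ref{hom});
\item otherwise $f'(s)=\top$.
\end{itemize}
Each $f'(s)$ is a pruning of $s$, and (a) holds because $X\subseteq Z_0$.

Coherence needs checking only at an element $s\in Z_0$ that is interior in $Z$. The children of $s$ lie in $Z\cap B_l(X)=Z_0$. Hence $s$ is interior in $B_r(X)$, and $f'$ agrees with $f$ at $s$ and its children. The equation for $f'$ at $s$ thus follows from the equation for $f$.

By induction on $s$, the depth of $f'(s)$ is at most $\dep(f)$ plus the number of proper subexpressions of $s$ that belong to $Z$. Therefore
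\[
\dep(f')+r'\leq\dep(f)+|Z|+r'<\dep(f)+r<a,
\]
and $(X',r',f')$ is a condition.

For (b), note that the $s_k$ are distinct and $|Z|<r$, so they are not all in $Z$. Let $k$ be least such that $s_k$ belongs to $Z_0$ or is not an interior element of $Z$. Then $s_k\in Z$, since either $k=0$ or $s_{k-1}$ is interior. If $s_k\in Z_0$, then $f'(s_k)=f(s_k)$ is trivial by hypothesis. Otherwise $f'(s_k)=\top$. In both cases, coherence at $s_{k-1},\dots,s_0$ shows by induction that $f'(s_0)$ is trivial.\done

\entry{4.5.~Lemma.} \textit{Let $\langle(X_n,r_n,f_n):n\in\omega\rangle$ be exhaustive. Let $S$ be an $a$-satisfaction class such that $(\M,S)$ satisfies induction up to $a$. Then there is a term-extensional full truth class $T$ on $\M$ such that:}
\begin{enumerate}
\item[\textbf{(a)}] \textit{$T$ is $I$-disjunctively and strongly $I$-deductively correct;}
\item[\textbf{(b)}] \textit{$T$ contains every sentence $\sigma$ such that, for some $n$, $\sh(\sigma)\in X_n$ and $f_n(\sh(\sigma))$ is trivial;}
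\item[\textbf{(c)}] \textit{if $S$ is inductive, then $T$ satisfies internal induction.}
\end{enumerate}

\entry{Proof.} Let $\pi=\bigcup_{n}(f_n\upharpoonright X_n)$. This is a function defined on all shapes, and its restriction to any small set is coded. A shape and its children lie together in some $X_n$, so $\pi$ satisfies (\ref{hom}) everywhere. For a formula $\varphi$ put
\[
\varphi^{\ast}=\varphi|\pi(\sh(\varphi)).
\]
The map $\varphi\mapsto\varphi^{\ast}$ fixes the atomic formulae and commutes with $\lnot$, $\vee$ and each $\exists v$. All its values have depth less than $a$. Let $T$ be the set of sentences $\sigma$ such that $(\sigma^{\ast},o)\in S$.

The clauses for atomic sentences, negation and disjunction pass directly from $S$ to $T$. If $\varphi$ has at most $v$ free and $t$ is a closed term, then (\ref{subst}) and Lemma 2.2.7 give
\begin{equation}\label{inst}
\varphi[t/v]\in T\iff(\varphi^{\ast},o[v:=t^{\circ}])\in S.
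\end{equation}
This shows that $T$ is term-extensional. Together with $(\exists v\,\varphi)^{\ast}=\exists v\,\varphi^{\ast}$, it also gives the clause for $\exists$. So $T$ is a full truth class. Moreover, by (\ref{inst}) the set $\{m:\varphi[\num{m}/v]\in T\}$ is definable in $(\M,S)$ from the parameter $\varphi^{\ast}$, which proves (c).

For (a), let $c\in I$ and let $\langle\sigma_i:i\leq c\rangle$ be progressive. The set of shapes of the $\sigma_i$ is small, so $\langle\sigma_i^{\ast}:i\leq c\rangle$ is coded. Hence $\{i\leq c:\sigma_i\in T\}$ is definable in $(\M,S)$, and induction up to $a$ gives $\sigma_c\in T$. Thus $I\subseteq\Ind(T)$, and (a) follows from Theorems 3.4 and 3.5.

For (b), induction on $k\leq a$ in $(\M,S)$ shows that $(\varphi|p,o)\in S$ whenever $p$ is a trivial pruning of $\sh(\varphi)$ of depth less than $k$.\done

We can now prove the main result.

\entry{4.6.~Theorem.} \textit{Let $\M$ be a countable recursively saturated model of $\PA$. The following are equivalent for a proper cut $I$ of $\M$.}
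\begin{enumerate}
\item[\textbf{(a)}] \textit{$I$ is closed under exponentiation.}
\item[\textbf{(b)}] \textit{$I=\DC(T)$ for some full truth class $T$ on $\M$.}
\item[\textbf{(c)}] \textit{$I=\Ded(T)$ for some full truth class $T$ on $\M$.}
\item[\textbf{(d)}] \textit{There is a full truth class $T$ on $\M$ that is $I$-disjunctively and strongly $I$-deductively correct, and such that for every $d>I$ there is $e<d$ with $\beta_e\in T$.}
\end{enumerate}

\entry{Proof.} Let $T$ be as in (d). Since $\beta_e$ is a disjunction of length $e+1$ with no disjunct in $T$, we have $\DC(T)=I$. As $\Ded(T)$ is infinite, Theorem 3.5 gives $\Ded(T)=I$. So (d) implies (c). By Theorem 3.5 again (c) implies (b), and by Theorem 3.4 (b) implies (a).

Assume (a), and fix $a>I$. Using the countability of $\M$, enumerate the small sets as $\langle Y_n:n\in\omega\rangle$ and the elements above $I$ as $\langle d_n:n\in\omega\rangle$. We define an exhaustive sequence that starts with $(\varnothing,a-1,\varnothing)$.

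Suppose that $(X,r,f)$ is the $n$-th condition. For $z\in I$ we have $(|X|\cdot2^{z+1}+1)(z+1)<d_n$. By overspill we can shrink the condition so that
\[
(|B_r(X)|+1)(r+1)<d_n.
\]
Then $[0,d_n)$ includes $|B_r(X)|+1$ disjoint intervals with $r+1$ elements each. The shapes $\sh(\beta_i)$ are pairwise distinct. Hence one of these intervals, say $[e-r,e]$, contains no $i$ with $\sh(\beta_i)\in B_r(X)$. Let the next condition $(X',r',f')$ be given by Lemma 4.4 for
\[
X'=X\cup Y_n\cup\{\sh(\beta_e)\}.
\]
The $\vee$-path $\langle\sh(\beta_{e-k}):k\leq r\rangle$ avoids $B_r(X)$, so $f'(\sh(\beta_e))$ is trivial by Lemma 4.4(b).

Now apply Lemma 4.5 to the resulting sequence and to a class $S$ provided by Lemma 4.1(a). The truth class so obtained satisfies (d).\done

Put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$. The set $\DC(T)$ is defined by a single formula in all models of $\CT^{-}[\PA]$, and Theorem 4.6 determines the functions under which it is provably closed.

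\entry{4.7.~Corollary.} \textit{Let $F$ be an arithmetically definable function that is provably total in $\PA$. Then $\CT^{-}[\PA]$ proves that $\DC(T)$ is closed under $F$ iff $\PA\vdash\forall x\,F(x)\leq2_k(x)$ for some $k\in\omega$.}

\entry{Proof.} If there is such a $k$, apply Theorem 3.4. If there is none, then by compactness some countable recursively saturated model of $\PA$ has an element $c$ with $F(c)>2_k(c)$ for all $k\in\omega$. The cut determined by the elements $2_k(c)$ is closed under exponentiation, contains $c$, and omits $F(c)$. By Theorem 4.6 it has the form $\DC(T)$.\done

\entry{4.8.~Remark.} Elementary cuts are closed under exponentiation. So Theorem 4.6 provides truth classes as in \cite[Theorem 4.5]{Enayat}, with the additional property that their correctness ends exactly at $I$. It applies equally to cuts that do not satisfy $\mathrm{I}\Sigma_1$, such as the one determined by the elements $2_k(c)$ for nonstandard $c$. The only cut it leaves out is $M$ itself, and $\DC(T)=M$ iff $(\M,T)\models\CT_0[\PA]$ by \cite{EP}.

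\heading{5.~THE TWO REFINEMENTS}

We now ask for which cuts the truth class of Theorem 4.6 can accept all longer disjunctions, and for which it can satisfy internal induction. The following lemma holds in all models of $\PA$. Its proof adapts the argument that Lachlan \cite{Lachlan} and Smith \cite{Smith} used for the standard cut.

\entry{5.1.~Lemma.} \textit{Let $T$ be a full truth class on $\M$, let $I=\DC(T)$, and let $d>I$. For every coded sequence $\langle\sigma_i:i<d\rangle$ of sentences there is an $\M$-finite set $A$ with $A\cap I=\{i\in I:\sigma_i\in T\}$.}

\entry{Proof.} Let $\psi_d$ be $0=1$, and for $k<d$ put
\[
\psi_k(x)=(x=\num{k}\wedge\sigma_k)\vee(x\neq\num{k}\wedge\psi_{k+1}).
\]
Let $i\in I$. Then $\psi_k(\num{i})\in T\Leftrightarrow\psi_{k+1}(\num{i})\in T$ for $k<i$, and $\psi_i(\num{i})\in T\Leftrightarrow\sigma_i\in T$. So $i\in\psi_0^{T}\Leftrightarrow\sigma_i\in T$ by (I1). Let
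\[
L=\{k\in M:\psi_0^{T}\cap[0,k)\text{ is $\M$-finite}\}.
\]
Then $I\subseteq L$ by (I2), and $L=\lambda^{T}$ for some formula $\lambda(x)$ by Lemma 2.2.5. It suffices to show that $L\neq I$.

Suppose that $L=I$. Define formulae $\kappa_n(x)$ by recursion in $\M$. Let $\kappa_0$ be $x=0$, and let $\kappa_{n+1}$ say: ``if exactly one element $u$ satisfies $\kappa_n$, and this $u$ satisfies $\lambda$, then $x=u+1$; otherwise $x=0$''. Whatever $\kappa_n^{T}$ may be, Lemma 2.2.5 shows that $\kappa_{n+1}^{T}$ consists of a single element of $I$. So for every $n\in M$ we have $\kappa_n^{T}=\{m_n\}$ with $m_n\in I$, and consequently $m_{n+1}=m_n+1$. Put $c=m_d+1$. Then $c\in I$, and the sentences
\[
\forall x\,\bigl(\kappa_{d-c+i}(x)\rightarrow x\geq\num{i}\bigr)\qquad(i\leq c)
\]
form a progressive sequence. Since $c\in\Ind(T)$, we get $m_d\geq c$, a contradiction.\done

\entry{5.2.~Theorem.} \textit{Let $\M$ be a countable recursively saturated model of $\PA$. A proper cut $I$ of $\M$ is strong iff there is an $I$-disjunctively correct full truth class $T$ on $\M$ that contains every disjunction whose length is above $I$. In that case $T$ can also be taken to be strongly $I$-deductively correct.}

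\entry{Proof.} Suppose that $T$ is such a class. Then $\beta_e\in T$ iff $e>I$, and $\DC(T)=I$. Let $g$ be a coded function whose domain includes $I$, and hence includes $[0,d)$ for some $d>I$. By Lemma 5.1, applied to $\langle\beta_{g(i)}:i<d\rangle$, there is an $\M$-finite $A$ with $A\cap I=\{i\in I:g(i)>I\}$. Every $z\in I$ satisfies
\[
z<d\wedge\forall i\leq z\,(i\in A\rightarrow g(i)>z).
\]
By overspill so does some $b>I$. This $b$ is as required in Definition 2.1.1(c), so $I$ is strong.

Conversely, let $I$ be strong, and fix $a>I$. Define $h$ on shapes by $h(s\vee s')=1+\max(h(s),h(s'))$, with $h(s)=0$ if the main operation of $s$ is not $\vee$. Write $B_I(X)=\bigcup_{c\in I}B_c(X)$. We construct an exhaustive sequence of conditions $(X,r,f)$ with the following property:
\begin{center}
$(\dagger)$\qquad $f(s)$ is trivial for all $s\in B_I(X)$ such that $h(s)>I$.
\end{center}
The condition $(\varnothing,a-1,\varnothing)$ satisfies $(\dagger)$, and there are countably many small sets. So it suffices to take $(X,r,f)$ with $(\dagger)$ and a small $X'\supseteq X$, and to find a condition $(X',r',f')$ with $(\dagger)$ such that $f'$ agrees with $f$ on $X$.

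Enumerate $B_r(X')$ in $\M$ without repetitions, so that each $B_c(X')$ with $c\leq r$ is an initial part of the enumeration. Since $B_c(X')$ is small for $c\in I$, the members of $B_I(X')$ receive indices in $I$. Apply the strength of $I$ to the function that sends $i$ to the value of $h$ at the $i$-th shape (and to $0$ if there is none), and halve the resulting bound. This gives $b>I$ such that
\[
s\in B_I(X')\text{ and }h(s)>I\ \Longrightarrow\ h(s)>2b.
\]
By $(\dagger)$, every $z\in I$ has the following definable property: $z\leq\min(r,b)$, and $f(s)$ is trivial for all $s\in B_z(X)$ with $h(s)>b$. By overspill we can shrink the condition so that $r$ itself has this property. Now let $(X',r',f')$ be given by Lemma 4.4.

Let $s\in B_I(X')$ with $h(s)>I$. Then $h(s)>2b$. By always passing to a child with the larger value of $h$, we obtain an $\vee$-path $\langle s_k:k\leq r\rangle$ with $s_0=s$ and $h(s_k)=h(s)-k>b$. Thus $f(s_k)$ is trivial whenever $s_k\in B_r(X)$, and $f'(s)$ is trivial by Lemma 4.4(b). So $(X',r',f')$ satisfies $(\dagger)$.

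Let $T$ be obtained from the resulting sequence by Lemmas 4.1(a) and 4.5. If $\delta$ is a disjunction of length $m>I$, then $2^{h(\sh(\delta))}\geq m$, so $h(\sh(\delta))>I$. Hence $\delta\in T$ by $(\dagger)$ and Lemma 4.5(b).\done

\entry{5.3.~Remark.} A class $T$ as in Theorem 5.2 contains every disjunction that has a disjunct in $T$, whatever its length and grouping. There are arbitrarily large strong cuts $I$ with $I\prec\M$ and $I\cong\M$ \cite[Remark 2.1.6(c)]{Enayat}. Thus in the Enayat--Visser theorem only $\mathsf{DC}_{\mathrm{out}}$ has to be approximated, while $\mathsf{DC}_{\mathrm{in}}$ can be required in full.\medskip

In the next theorem the equivalence of (b) and (c) is an instance of the well-known connection between inductive satisfaction classes and reflection principles. We include its proof for completeness.

\entry{5.4.~Theorem.} \textit{Let $\M$ be a countable recursively saturated model of $\PA$. The following are equivalent for a proper cut $I$ of $\M$.}
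\begin{enumerate}
\item[\textbf{(a)}] \textit{$I=\DC(T)$ for some full truth class $T$ on $\M$ that satisfies internal induction.}
\item[\textbf{(b)}] \textit{$I$ is closed under exponentiation, and $\M$ carries an inductive $a$-satisfaction class for some $a>I$.}
\item[\textbf{(c)}] \textit{$I$ is closed under exponentiation, and $\M$ satisfies uniform reflection for $\PA_b$ for some $b>I$.}
\end{enumerate}

\entry{Proof.} (a) $\Rightarrow$ (b). Closure under exponentiation is given by Theorem 3.4. For $n\in M$ let $R_n=\gamma_n^{T}$. By Lemma 2.2.5, each $R_n$ is inductive and $R_{n+1}=\Gamma(R_n)$. Fix $d>I$, and let $c\in I$. Let $\chi(z)$ be the standard formula expressing $\mathsf{R}\equiv_z\Gamma(\mathsf{R})$, and for $k\leq c$ let $\sigma_k$ be $\chi[\gamma_{d-c+k}](\num{k})$. Then
\[
\sigma_k\in T\iff R_{d-c+k}\equiv_kR_{d-c+k+1}.
\]
By (\ref{mono}) this sequence is progressive. So $\sigma_c\in T$, which means that $R_d\equiv_c\Gamma(R_d)$. This holds for all $c\in I$, and $R_d$ is inductive. Overspill in $(\M,R_d)$ therefore yields $a>I$ with $R_d\equiv_a\Gamma(R_d)$.

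(b) $\Rightarrow$ (a). Use the given $a$ and the given inductive class in the proof of Theorem 4.6, and apply Lemma 4.5(c).

(b) $\Rightarrow$ (c). Let $S$ be an inductive $a$-satisfaction class with $a>I$. We verify uniform reflection for $\PA_a$. Suppose that $\theta$ is standard and $\M\models\theta(m)$. Let $W$ consist of $\PA_a$, $\theta(\num{m})$, and the finitely many equality axioms for $\LPA$. All members of $W$ have depth less than $a$, and all are satisfied according to $S$. For the induction axioms this follows from Lemma 2.2.7 and induction in $(\M,S)$.

If $W$ were inconsistent in $\M$, then by cut elimination, which is provable in $\PA$, some $\M$-finite subset of $W$ would have a cut-free refutation in the sequent calculus. By the subformula property, all formulae in this refutation have depth less than $a$. Induction in $(\M,S)$ and Lemma 2.2.7 then show that each of its sequents is satisfied according to $S$ under every assignment. This fails for the last sequent, so $\M\models\Con(W)$.

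(c) $\Rightarrow$ (b). By overspill there is $a>I$ with $a^{2}\leq b$. Apply Lemma 4.1(b).\done

\entry{5.5.~Remark.} The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) use neither countability nor any extensionality property of $T$. They show that if $T$ satisfies internal induction and $\DC(T)$ is proper, then every proof of a contradiction from $\PA$ in $\M$ uses an axiom whose depth is above $\DC(T)$. In the other direction, if (c) holds and $I$ is strong, then by Lemma 4.5(c) the class in Theorem 5.2 can be chosen to satisfy internal induction as well.

\entry{5.6.~Question.} Which proper cuts of a countable recursively saturated model of $\PA$ have the form $\DC(T)$ for a full truth class $T$ that satisfies $\mathsf{DC}_{\mathrm{in}}$? By Theorem 5.2 all strong cuts do, and by Theorem 3.4 every such cut is closed under exponentiation.

\end{document}
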